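\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\af}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\pp}{\langle p\rangle}
\newcommand{\Hb}{\overline H}
\newtheorem{problem}{Problem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Proposition}[teo]{Proposition}
\newtheorem{Assumption}{A}
\numberwithin{equation}{section}

\begin{document}

\title[Singular mean-field games]{Singular mean-field games: pointwise estimates and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscous mean-field games with the coupling $-m^{-\af}$ and a Hamiltonian of growth $\ga$. For the model Hamiltonian $a(x)(1+|p|^2)^{\ga/2}+V(x)$, we show that the stationary problem has a smooth solution for every $\af>0$ if $\ga\ge3/2$ or if the dimension is at most five. For the time-dependent problem, we extend the known range $\ga<(d+2)/(d+1)$ to $\ga\le2$, under an explicit bound on the anisotropy of the Hamiltonian. The main tool is a maximum principle for $\Delta u-\frac12m^{-\af}$. We also show that existence for general Hamiltonians is false. For every $\af>0$, in high dimension, there is a smooth Hamiltonian, with Hessian as close to the identity as we wish, for which the stationary problem has no smooth solution. The same holds for the coupling $m^\af$.
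\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classical solvability of the following two mean-field games (MFGs). In both, $\af>0$ and $H\in C^\infty(\Tt^d\times\Rr^d)$ are given.

\begin{problem}[Stationary]\label{Ps}
Find $u,m\in C^\infty(\Tt^d)$ and $\Hb\in\Rr$, with $m>0$ and $\int m=1$, such that
\begin{equation}\label{sta}
\begin{cases}
-\Delta u+H(x,Du)=\Hb-m^{-\af},\\
-\Delta m-\div(mD_pH(x,Du))=0.
\end{cases}
\end{equation}
\end{problem}

\begin{problem}[Time-dependent]\label{Pt}
For $u^T,m^0\in C^\infty(\Tt^d)$ with $m^0>0$, find $u,m\in C^\infty(\Tt^d\times[0,T])$, with $m>0$, such that
\begin{equation}\label{par}
\begin{cases}
-u_t-\Delta u+H(x,Du)=-m^{-\af},& u(\cdot,T)=u^T,\\
m_t-\Delta m-\div(mD_pH(x,Du))=0,& m(\cdot,0)=m^0.
\end{cases}
\end{equation}
\end{problem}

These systems describe equilibria, in the sense of Lasry and Lions \cite{LL}, of agents who receive an unbounded reward in nearly empty regions. The model Hamiltonian is
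\begin{equation}\label{model}
H(x,p)=a(x)\pp^\ga+V(x),\qquad \pp=(1+|p|^2)^{1/2},
\end{equation}
with $\ga>1$, $a,V$ smooth and $a>0$. We write $\ga'=\ga/(\ga-1)$.

Both problems were studied by Cirant, Gomes, Pimentel and S\'anchez-Morgado \cite{CGPS}. For a class of convex Hamiltonians of growth $\ga$ that contains \eqref{model}, they solved Problem \ref{Ps} when
\begin{equation}\label{old}
\ga'>d,\qquad\text{or}\qquad d\ge2\ \text{ and }\ \ga'(1-1/\af)>d-2,
\end{equation}
and Problem \ref{Pt} when $\ga<(d+2)/(d+1)$. We know of no later improvement of these ranges. For the coupling $m^\af$, maximal regularity for Hamilton-Jacobi equations has enlarged the admissible range of exponents \cite{CG,GP,Kong}; in the stationary case, $\af(d-2-\ga')<\ga'$ suffices \cite{GP}. When $H$ is exactly $|p|^2/2$, the Hopf-Cole transformation removes the restriction on $\af$ \cite{CLLP}. The survey \cite{Go} lists as an open problem whether it can be removed for all Hamiltonians of quadratic growth, and expects a positive answer.

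The natural conjecture is that smooth solutions exist for all $d$, $\ga$ and $\af$. We find that the answer depends on the shape of $H$, and not only on its growth. We measure the anisotropy of $H$ by the Cordes-type quantity
\[
\kappa(H)=\limsup_{|p|\to\infty}\ \max_x\ \sqrt{\tr (D^2_{pp}H)\,\tr\big((D^2_{pp}H)^{-1}\big)}-d\ \ge0 .
\]
It vanishes if $d=1$. For \eqref{model}, the ratio of the radial to the tangential eigenvalue of $D^2_{pp}H$ tends to $\ga-1$, so
\begin{equation}\label{kmodel}
\kappa(H)=\sqrt{d^2+(d-1)\frac{(\ga-2)^2}{\ga-1}}-d\le\frac{d-1}{2d}\,\frac{(\ga-2)^2}{\ga-1}.
\end{equation}
Assumptions A\ref{A1} and A\ref{A2} below are standard growth conditions, stated in Section \ref{secass}. They hold for \eqref{model}.

\begin{teo}[Stationary case]\label{Ts}
Let A\ref{A1}--A\ref{A2} hold. Problem \ref{Ps} has a solution, unique up to adding a constant to $u$, in each of the following cases:
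\begin{enumerate}
\item[(a)] $\af\kappa(H)<4$, with any $d\ge1$ and $\ga>1$;
\item[(b)] $H$ is given by \eqref{model} and either $\ga\ge3/2$ or $d\le5$, with any $\af>0$.
\end{enumerate}
\end{teo}

For comparison, \eqref{old} allows no value of $\af$ when $\ga\ge2$ and $d\ge4$.

\begin{teo}[Time-dependent case]\label{Tt}
Let A\ref{A1} hold. Problem \ref{Pt} has a unique solution in each of the following cases:
\begin{enumerate}
\item[(a)] $\ga\le(d+2)/(d+1)$;
\item[(b)] A\ref{A2} holds, $\ga\le2$ and $\af\kappa(H)<2$;
\item[(c)] A\ref{A2} holds, $d\ge2$ and $\ga'(1-1/\af)>d$.
\end{enumerate}
In particular, for \eqref{model} with $1<\ga\le2$, there is a solution for every $\af>0$ if $d\le2$, and in every dimension if $\af(2-\ga)^2\le4(\ga-1)$.
\end{teo}

The third result disproves the conjecture in the stationary case.

\begin{teo}[Non-existence]\label{Tc}
Let $\af>0$ and $0<\delta<1$. For every sufficiently large $d$, there is a smooth Hamiltonian
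\[
H(x,p)=H_0(p)+B(x)\cdot p+V(x)\ge1,\qquad(1-\delta)I\le D^2H_0\le(1+\delta)I,
\]
for which Problem \ref{Ps} has no solution. The same statement holds with $m^\af$ in place of $-m^{-\af}$ in \eqref{sta}.
\end{teo}

These Hamiltonians satisfy A\ref{A1}--A\ref{A2}, and the structural assumptions A1--A3 of \cite{CGPS}, with $\ga=2$. Thus neither the restriction \eqref{old} in \cite{CGPS} nor the condition on $\kappa(H)$ in Theorem \ref{Ts}(a) can simply be dropped. The last assertion answers the stationary question in \cite{Go} negatively.

Some cases remain open. For \eqref{model}, we do not cover every $\af$ in Problem \ref{Ps} when $d\ge6$ and $d/(d-1)\le\ga<3/2$. In Problem \ref{Pt}, we do not treat $\ga>2$, we do not cover all pairs $(\af,\ga)$ with $\ga<2$ when $d\ge3$, and we have no counterexample.

The existence proofs start from the observation that $\Delta u-\frac12m^{-\af}$ satisfies a backward parabolic inequality, although $m$ solves a forward equation (Section \ref{sectools}). For $H=|p|^2/2$, the resulting bound is an inequality of Li-Yau type \cite{LY} for $e^{-u/2}$. In Section \ref{secsta}, we refine it with auxiliary functions in the spirit of Modica \cite{Mo}. In Section \ref{sectime}, we combine it with a logarithmic estimate for the density. Theorem \ref{Tc} is proved in Section \ref{secex} by building a homogeneous singular solution together with its Hamiltonian. Fitting the nonlinearity to a singular solution is an idea from the vectorial calculus of variations \cite{SY,MS}; here we carry it out with $1/d$ as a small parameter.

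\section{Main assumptions}\label{secass}

The first assumption fixes the growth of $H$.

\begin{Assumption}\label{A1}
$H$ is smooth and convex in $p$. For some $\ga>1$ and $C>0$,
\[
C^{-1}|p|^\ga-C\le H(x,p)\le C\pp^\ga .
\]
\end{Assumption}

Adding a constant, we suppose that $H\ge0$. Convexity gives $|D_pH|\le C\pp^{\ga-1}$ and
\[
L:=D_pH\cdot p-H\ge-H(x,0)\ge-C.
\]
The second assumption is of the kind used for second-order estimates; compare \cite{CG}.

\begin{Assumption}\label{A2}
There is $C>0$ such that
\[
D^2_{pp}H\ge C^{-1}\pp^{\ga-2}I,\qquad|D^2_{xp}H|\le C\pp^{\ga-1},\qquad|D^2_{xx}H|\le C\pp^\ga .
\]
\end{Assumption}

Under A\ref{A2}, Taylor's formula gives $L\ge c\pp^\ga-C$ and $|D_xH|\le C\pp^\ga$.

\section{Tools common to both problems}\label{sectools}

We replace the coupling $-m^{-\af}$ by $-\lambda m^{-\af}$, where $\lambda\in[0,1]$. Until the end of Section \ref{sectime}, $(u,m)$ is a smooth solution of one of these modified problems, with $\lambda\in[\lambda_0,1]$ and $\lambda_0>0$. The constants $c,C>0$ depend only on the data and on $\lambda_0$. We set
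\begin{gather*}
f=\lambda m^{-\af},\qquad p=Du,\qquad M=D^2u,\qquad Y=\pp^\ga+f,\\
b=D_pH(x,p),\qquad A=D^2_{pp}H(x,p),\qquad Q=\tr(AM^2).
\end{gather*}

\subsection{Continuation}

\begin{Lemma}\label{cont}
Under the hypotheses of Theorem \ref{Ts} or \ref{Tt}, suppose that an a priori bound $Y\le C$ holds for every $\lambda_0>0$. Then the conclusion of that theorem holds.
\end{Lemma}

\begin{proof}
In the stationary case we normalize $\int u=0$. For $\lambda=0$ the equations decouple and are solvable by classical theory: Bernstein's method for the ergodic equation, and \cite[Ch.~V]{LSU} for the parabolic one, where $\ga\le2$.

The set of $\lambda$ for which a solution exists is open. Indeed, the linearization in H\"older spaces is a triangular isomorphism plus a compact coupling term. If $(v,\nu)$ is the variation of $(u,m)$ in an element of its kernel, testing the two equations with $\nu$ and $v$ gives
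\[
\int\big(\lambda\af m^{-\af-1}\nu^2+mADv\cdot Dv\big)=0,
\]
with integration in space or in space-time. Hence $\nu=0$, the kernel is trivial, and the implicit function theorem applies.

The set is also closed in $(0,1]$. If $Y\le C$, then $m\ge c$ and $Du$ is uniformly H\"older continuous. Moreover, $m$ solves a divergence-form equation with bounded drift, so it is uniformly bounded and H\"older continuous. Schauder estimates then bound all derivatives. Thus we reach $\lambda=1$. Uniqueness follows from the monotonicity argument of \cite{LL}, as the coupling is strictly increasing.
\end{proof}

\subsection{A differential inequality}

Define
\[
\Aa=\partial_t+\Delta-b\cdot D,\qquad K=\Delta u-\tfrac12f .
\]
Time derivatives are zero in the stationary case. The Fokker-Planck equation is equivalent to
\begin{equation}\label{eqf}
f_t=\Delta f+b\cdot Df-\af f\div b-\frac{\af+1}\af\frac{|Df|^2}f .
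\end{equation}
Differentiating the Hamilton-Jacobi equation gives $\Aa p=D_xH+Df$ and
\begin{equation}\label{eqlap}
\Aa\Delta u=Q+2\tr(D^2_{xp}H\,M)+\Delta_xH+\Delta f .
\end{equation}
By \eqref{eqf}, the second derivatives of $f$ enter $\Aa f$ only through $2\Delta f$. They therefore cancel in $\Aa K$:
\begin{equation}\label{eqK}
\Aa K=Q+\frac\af2f\div b+\frac{\af+1}{2\af}\frac{|Df|^2}f+2\tr(D^2_{xp}H\,M)+\Delta_xH .
\end{equation}

\begin{Lemma}\label{key}
Assume A\ref{A1}--A\ref{A2}, and let $k>0$ satisfy $k\af\kappa(H)<4$. There is $\chi\in C_c^\infty(\Rr^d)$, independent of the solution, such that
\[
\Aa\big(K+\chi(Du)\big)\ge c\pp^{\ga-2}|M|^2-C\pp^\ga
\]
at every point where $f\le k\Delta u$.
\end{Lemma}

\begin{proof}
In a Euclidean space, the quadratic form $z\mapsto(v\cdot z)(w\cdot z)$ is bounded below by $\frac12(v\cdot w-|v||w|)|z|^2$. Apply this to symmetric matrices, with the scalar product $\tr(AXX')$ and with $v=A^{-1}$, $w=I$, $z=M$. We get
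\[
\tr M\,\tr(AM)\ge-\tfrac12\big(\sqrt{\tr A\,\tr A^{-1}}-d\big)Q .
\]
Consider a point where $0<f\le k\tr M$. For suitable $c_0,R_0>0$, the quantity $Q+\frac\af2f\tr(AM)$ is at least $2c_0\pp^{\ga-2}|M|^2$ if $|p|\ge R_0$. It is at least $-C|M|^2$ if $|p|\le R_0$.

Take $\chi(p)=\Lambda\pp\,\xi(p/R)$, where $\xi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. The Hessian of $\pp$ is positive definite. On $R\le|p|\le2R$, we have $|D^2\chi|\le C\Lambda/R=o(R^{\ga-2})$. Choosing first $\Lambda$ and then $R$ large, we obtain, for all values of $p$,
\[
Q+\frac\af2f\tr(AM)+\tr(D^2\chi\,M^2)\ge c_0\pp^{\ga-2}|M|^2 .
\]
Now use \eqref{eqK}, together with $\div b=\tr(AM)+\tr D^2_{xp}H$ and
\[
\Aa\chi(p)=\tr(D^2\chi\,M^2)+D\chi\cdot(D_xH+Df).
\]
We have $|D\chi\cdot Df|\le|Df|^2/(2f)+Cf$ and $f\le C|M|$. Hence the remaining terms add up to at least $-C\pp^{\ga-1}|M|-C\pp^\ga$. Young's inequality completes the proof.
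\end{proof}

\section{The stationary case}\label{secsta}

\subsection{Elementary estimates}

We first recall the bound on the ergodic constant from \cite{CGPS}.

\begin{Lemma}\label{Hbar}
Under A\ref{A1}, we have $0\le\Hb\le C$.
\end{Lemma}

\begin{proof}
Testing the Hamilton-Jacobi equation with $1$ and with $m$ gives $\Hb=\int(H+f)=\int m(f-L)$. Since $mf\le f/2+2^\af m$, it follows that $0\le\Hb\le\Hb/2+C$.
\end{proof}

\begin{Proposition}\label{stacordes}
If A\ref{A1}--A\ref{A2} hold and $\af\kappa(H)<4$, then $Y\le C$.
\end{Proposition}

\begin{proof}
Choose $k>1$ with $k\af\kappa(H)<4$, and take $\chi$ from Lemma \ref{key}. Since $K=H+f/2-\Hb$, we have $cY-C\le K+\chi\le CY$. So it suffices to bound $Y$ at a maximum point of $K+\chi$. If $Y$ is large there, then $\Delta u\ge cY$ and $f\le\Delta u+\Hb\le k\Delta u$. Lemma \ref{key} gives $cY\le|M|\le C\pp\le CY^{1/\ga}$, which bounds $Y$.
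\end{proof}

\subsection{The model Hamiltonian}

Let $H$ be given by \eqref{model}, and set
\[
E=a(x)\langle Du\rangle^\ga,\qquad r=E/f,\qquad\vartheta=1-2/\ga .
\]
The preceding proof used, in essence, the function $E+f/2$. We now let the weight $1/2$ depend on $r$.

\begin{Lemma}\label{pfun}
Let $\mu\in C^\infty(0,\infty)$ satisfy $c\min(1,\sqrt r)\le\mu(r)\le C(1+\sqrt r)$. For $0<\ep<1$, put
\[
\mathsf a=(1-\ep)\frac{\mu^2}{\ga'r}+\frac{\af+1}\af\mu-(r+\mu)\mu',\qquad
\mathsf b=1-2\mu-\frac{\af\vartheta\mu^2}r .
\]
Suppose that, for some $\ep$ and all $r>0$,
\begin{equation}\label{disc}
\mathsf a>0\qquad\text{and}\qquad\ga r\,\mathsf b^2\le4\af\mu(1+r)\,\mathsf a .
\end{equation}
Then $Y\le C$.
\end{Lemma}

\begin{proof}
We have $b=\sigma p$, where $\sigma=\ga E/\pp^2=\ga a^{2/\ga}E^\vartheta$. Hence
\begin{equation}\label{divb}
|b|^2\le\ga\sigma E,\qquad\div b=\sigma\Delta u+\vartheta\,\frac{b\cdot DE}E+O(|b|).
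\end{equation}
The convexity of $\pp$ gives $A\ge b\otimes b/(\ga'E)$, so $Q\ge|Mb|^2/(\ga'E)$. Also, $Q\ge c\sigma|M|^2$ and $DE=Mb+O(E)$. Put $Z=E+f$, so that $\Delta u=Z+V-\Hb$. Then
\begin{equation}\label{lapE}
\begin{split}
\Delta E&=Q+b\cdot DZ+O\big(E+\pp^{\ga-1}|M|\big)\\
&\ge(1-\ep)\frac{|DE|^2}{\ga'E}+b\cdot DZ+c_\ep\sigma|M|^2-C_\ep E .
\end{split}
\end{equation}
Consider
\[
\Psi=\log f+\int_1^r\frac{ds}{s+\mu(s)},\qquad\text{for which}\qquad D\Psi=\frac{DE+\mu Df}{E+\mu f}.
\]
The bounds on $\mu$ give $|\Psi-\log Z|\le C$ and $\mu f\le CZ$. It is thus enough to bound $Z$ at a maximum point of $\Psi$.

At such a point, $DE=-\mu Df$, $Dr=-(r+\mu)Df/f$, and
\[
0\ge\Delta E+\mu\Delta f-(r+\mu)\mu'\,|Df|^2/f .
\]
Inserting \eqref{eqf}, \eqref{divb} and \eqref{lapE}, we find
\[
0\ge\Big[\mathsf a\frac{|Df|^2}f+\mathsf b\,b\cdot Df+\af\mu f\sigma Z\Big]+c\sigma|M|^2-C\big(E+\mu f\sigma+\mu f|b|\big).
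\]
The bracket is nonnegative, by \eqref{disc} and $|b|^2\le\ga\sigma E$. The last parenthesis is at most $C\sigma Z^{1+1/\ga}$. Since $|M|\ge cZ-C$, we conclude that $Z\le C$.
\end{proof}

\begin{Proposition}\label{starad}
For \eqref{model}, the bound $Y\le C$ holds if $\ga>2$. It also holds if
\begin{equation}\label{sub}
1.45\le\ga<2,\qquad\af\ge2,\qquad(5-2\ga)^2\le4+8/\af .
\end{equation}
\end{Proposition}

\begin{proof}
We exhibit a function $\mu$ for Lemma \ref{pfun}. In both cases, the required upper and lower bounds on $\mu$ are clear from its definition.

If $\ga>2$, define $\mu\in(0,\frac12)$ by $r=\af\vartheta\mu^2/(1-2\mu)$. Then $\mathsf b=0$ and $r\mu'\le\mu/2$. Since $\ga'<2$, for small $\ep$ we have
\[
\mathsf a\ge\Big(\frac{1-\ep}{\ga'}-\frac12\Big)\frac{\mu^2}r+\frac\mu2>0 .
\]

Under \eqref{sub}, let $\mu_0=4\ga/\af$ and define $\mu>\mu_0$ by $r=2\mu(\mu-\mu_0)/\mu_0$. Then $(r+\mu)\mu'=\mu/2$. With $y=1-\mu_0/\mu\in(0,1)$, we have $r=2\mu^2y/\mu_0$ and
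\[
y\mathsf b=(y+4-2\ga)-2\mu y,\qquad
\mathsf a=\frac{\mu S}{2y},\qquad S:=(1-\ep)\frac{1-y}{\ga'}+\Big(1+\frac2\af\Big)y .
\]
So $\mathsf a>0$, and \eqref{disc} reduces to $(y\mathsf b)^2\le4S+4rS$. Because $2\ga\le\af+2$,
\[
(2\mu y)^2=8\ga ry/\af\le4rS .
\]
It remains to show that $(y+4-2\ga)^2\le4S$. By convexity in $y$, we only need to check the endpoints. At $y=1$, this is the last condition in \eqref{sub}. At $y=0$, it holds for small $\ep$ if $\ga(2-\ga)^2<\ga-1$. The left-hand side decreases on $[1.45,2]$, and it is less than $0.44$ at $\ga=1.45$.
\end{proof}

\subsection{Proof of Theorem \ref{Ts}}

Part (a) follows from Proposition \ref{stacordes} and Lemma \ref{cont}.

Consider (b). By \eqref{kmodel}, part (a) covers $\ga=2$. It also covers $\af<2$ when $5/4\le\ga<2$, since then $\kappa(H)\le9/8$. Together with Proposition \ref{starad} and Lemma \ref{cont}, this settles $\ga\ge3/2$.

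Now let $d\le5$ and $\ga<3/2$. By \cite[Theorem 1.1]{CGPS}, we may assume that \eqref{old} fails. Then $d\in\{4,5\}$, $\ga\ge5/4$ and
\[
\frac1\af\ge1-\frac3{\ga'}=\frac{3-2\ga}\ga .
\]
We may also assume that $\af\ge2$. If $\ga\ge1.45$, then $t=3-2\ga\le0.1$ and $(2+t)^2\le4+8t/\ga\le4+8/\af$. Thus \eqref{sub} holds. If $5/4\le\ga\le1.45$, then \eqref{kmodel} gives
\[
\af\kappa(H)\le\frac25\,\frac{\ga(2-\ga)^2}{(3-2\ga)(\ga-1)}<4 .
\]
The last inequality holds because $10(3-2\ga)(\ga-1)-\ga(2-\ga)^2$ is concave and is positive at both endpoints. So part (a) applies. \qed

\section{Time-dependent problem}\label{sectime}

\subsection{First-order estimates}

Set $w=\max u^T-u$. By the maximum principle, $w\ge0$. Moreover, $\Aa w=L-f$. The Fokker-Planck equation says that $\frac d{dt}\int m\varphi=\int m\Aa\varphi$ for every smooth $\varphi$. The next estimates are essentially those of \cite{CGPS}.

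\begin{Lemma}\label{first}
Under A\ref{A1}, we have $\int w(\cdot,0)+\iint Y+\iint m|L|\le C$.
\end{Lemma}

\begin{proof}
Integrating the Hamilton-Jacobi equation gives $\iint(H+f)\le\int w(\cdot,0)$. Let $\delta=\frac12\min m^0$. Since $mf\le\delta f+\delta^{-\af}m$,
\[
\int m^0w(\cdot,0)+\iint mL=\int(mw)(\cdot,T)+\iint mf\le C+\delta\int w(\cdot,0).
\]
The claim follows because $L\ge-C$.
\end{proof}

\subsection{Estimates for the Hamilton-Jacobi equation}

\begin{Proposition}\label{liyau}
In case (b) of Theorem \ref{Tt}, we have $|u|\le C$ and $K\le C$. Consequently,
\begin{equation}\label{forward}
u_t-\Delta u=H-2K\ge H-C .
\end{equation}
\end{Proposition}

\begin{proof}
Take $\chi$ from Lemma \ref{key}, with $k=2$. Fix $\Lambda>0$ so large that, wherever $K\ge0$,
\[
\Aa(K+\chi+\Lambda w)\ge c\pp^{\ga-2}|M|^2+\pp^\ga-C-\Lambda f\ge c|M|^\ga-C .
\]
Here we used $L\ge c\pp^\ga-C$, Young's inequality with $1<\ga\le2$, and $f\le C|M|$.

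Consider a maximum point of $K+\chi+\Lambda w$ in $\Tt^d\times[0,T]$. If it lies at $t=T$, then $K\le\Delta u^T$ there. Otherwise, either $K<0$ or the last display bounds $|M|$. In all cases, $K\le C$ at that point. Therefore
\[
K\le C+\Lambda(u-\min u)\qquad\text{everywhere}.
\]

Recall that $u_t=H+f/2-K$ and that $f(\cdot,0)\le C$. For $C_1$ large, the positive function $v=u-\min u+C_1$ thus satisfies
\[
v_t\ge-\Lambda v\quad\text{in }\Tt^d\times[0,T],\qquad(\Lambda-\Delta)v(\cdot,0)\ge0\quad\text{in }\Tt^d .
\]
Let $u$ attain its minimum at $(x_0,t_0)$. The first inequality gives $v(x_0,0)\le C_1e^{\Lambda T}$. The Green function of $\Lambda-\Delta$ on $\Tt^d$ has a positive lower bound, so the second gives $\int v(\cdot,0)\le Cv(x_0,0)\le C$. By Lemma \ref{first}, $\int u(\cdot,0)\ge-C$. Hence $\min u\ge-C$, and both bounds follow.
\end{proof}

From now on, $N=2+\|Du\|_\infty$ and $F=1+\|f\|_\infty$.

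\begin{Lemma}\label{lip}
In cases (a) and (b), we have $N\le CF^C$.
\end{Lemma}

\begin{proof}
For $0\le\sigma<1$, let $[u]_\sigma$ be the supremum in time of the spatial H\"older seminorm (the oscillation, if $\sigma=0$). Duhamel's formula on $[t,\min(t+\delta^2,T)]$ gives
\[
N\le C+C[u]_\sigma\delta^{\sigma-1}+C\delta(N^\ga+F).
\]
Taking $\delta=cN^{1-\ga}$ with $c$ small, we get
\[
N\le CF+C[u]_\sigma N^{(\ga-1)(1-\sigma)} .
\]
If $\ga<2$, we take $\sigma=0$ and use the bound $|u|\le CF$ given by comparison.

If $\ga=2$, then $|u|\le C$ by Proposition \ref{liyau}. The function $\tilde u(x,t)=u(x/\sqrt F,T-t/F)$ is uniformly bounded, has uniformly Lipschitz initial data, and satisfies $|\tilde u_t-\Delta\tilde u|\le C(1+|D\tilde u|^2)$. Such functions obey a uniform H\"older estimate with some exponent $\sigma>0$ \cite[Ch.~V, Theorem 1.1]{LSU}. Thus $[u]_\sigma\le CF^{\sigma/2}$, which suffices.
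\end{proof}

\subsection{Estimates for the Fokker-Planck equation}

Let $\Gamma_s$ be the heat kernel of $\Rr^d$, acting on periodic functions. Fix $(x,t)$ and define
\[
\psi(s)=s\,\big(\Gamma_s*|b|^2(\cdot,t-s)\big)(x),\qquad0<s<t .
\]
The function $\ell=\log m$ satisfies
\[
\ell_t-\Delta\ell=|D\ell|^2+b\cdot D\ell+\div b\ge-\tfrac14|b|^2+\div b .
\]
We apply Duhamel's formula and move the divergence onto the kernel. Since $\int|D\Gamma_s|^2/\Gamma_s=d/(2s)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{log}
-\log m(x,t)\le C+C\int_0^t\big(\psi+\sqrt\psi\big)\frac{ds}s .
\end{equation}

\begin{Proposition}\label{subpoly}
In cases (a) and (b), we have $F\le C_\delta N^\delta$ for every $\delta>0$.
\end{Proposition}

\begin{proof}
We claim that $\int_0^t\psi^q\,ds/s\le C$ for some $q\ge1$. In case (b), take $q=1$. Indeed, $|b|^2\le C(1+H)$, and Proposition \ref{liyau} gives
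\[
\int_0^t\big(\Gamma_s*H(\cdot,Du(\cdot,t-s))\big)(x)\,ds\le u(x,t)-\big(\Gamma_t*u(\cdot,0)\big)(x)+C\le C .
\]
In case (a), take $q=(d+2)/2$. The periodized heat kernel is at most $Cs^{-d/2}$. By Jensen's inequality, $\psi^q/s\le C\int_{\Tt^d}|b(\cdot,t-s)|^{d+2}$. Since $|b|^{d+2}\le C\pp^\ga$, Lemma \ref{first} proves the claim.

Because $\psi\le CN^2s$, the range $s\le N^{-2}$ contributes at most $C$ to \eqref{log}. The remaining range has measure at most $C\log N$ with respect to $ds/s$. H\"older's inequality then yields
\[
-\log m\le C+C(\log N)^{1-1/(2q)},
\]
which implies the statement.
\end{proof}

For case (c), we combine the second-order estimate of Lasry and Lions with a rescaling, as was done in \cite{CGPS} for the stationary problem.

\begin{Proposition}\label{casec}
In case (c), we have $Y\le C$.
\end{Proposition}

\begin{proof}
Integrate \eqref{eqlap} against $m$. By Lemma \ref{first}, the boundary terms $\int m(\cdot,T)\Delta u^T$ and $\int u(\cdot,0)\Delta m^0$ are bounded, and so is $\iint m\pp^\ga$. Also, $\int m\Delta f=\af^{-1}\int m|Df|^2/f$. Hence
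\[
\iint m|D\sqrt Y|^2\le C\iint m\Big(\pp^{\ga-2}|M|^2+\frac{|Df|^2}f\Big)\le C .
\]
Let $Z=\max Y=Y(x_0,t_0)$, which we may assume to be large. We have $m\ge cZ^{-1/\af}$. Lemma \ref{first} and Sobolev's inequality give, for every finite $q\ge1$ with $d/q>d-2$,
\begin{equation}\label{sob}
\int_0^T\|Y(\cdot,t)\|_{L^q}\,dt\le CZ^{1/\af}.
\end{equation}

Put $R=Z^{-1/\ga'}$, so that $|b|\le C/R$. We claim that $Y\ge cZ$ on a cylinder of radius $cR$ and duration $cR^2$.

Suppose first that $\pp^\ga\ge Z/2$ at $(x_0,t_0)$. The function $\tilde u=R^{\ga'-2}u(x_0+Rx,t_0+R^2t)$ satisfies $|D\tilde u|\le1$ and $|\tilde u_t+\Delta\tilde u|\le C$, and its terminal data have bounded Hessian. So $D\tilde u$ is uniformly H\"older continuous. Since $|D\tilde u(0,0)|\ge c$, the claim follows.

Otherwise, $f(x_0,t_0)\ge Z/2$. Then $t_0\ge R^2$, because \eqref{log} bounds $f$ for $t\le R^2$. The rescaled density solves a divergence-form equation with bounded drift. By Harnack's inequality \cite{AS}, $m\le Cm(x_0,t_0)$ on $B_R(x_0)\times(t_0-\frac34R^2,t_0-\frac12R^2)$. This proves the claim.

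Now \eqref{sob} gives $Z^{1-(2+d/q)/\ga'}\le CZ^{1/\af}$. Taking $2+d/q$ close to $d$, we obtain $Z\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{Tt}}

In cases (a) and (b), Lemma \ref{lip} and Proposition \ref{subpoly} bound $N$ and $F$, and hence $Y$. In case (c), we use Proposition \ref{casec}. Lemma \ref{cont} then gives the solution.

Finally, consider \eqref{model} with $\ga\le2$. By \eqref{kmodel}, case (b) applies if $d=1$ or if $\af(2-\ga)^2\le4(\ga-1)$. Suppose that $d=2$ and that both (a) and (b) fail. Then $4/3<\ga<2$ and
\[
\af\ge\frac{8(\ga-1)}{(2-\ga)^2}>\frac\ga{2-\ga},
\]
so (c) holds. \qed

\section{A stationary problem without smooth solutions}\label{secex}

We treat both couplings together. Let $\varsigma=\pm1$, and set
\[
g(m)=-\varsigma m^{-\varsigma\af},\qquad\beta=\varsigma/\af,\qquad\theta=\delta/2,\qquad d=2n,\qquad\ep=1/n .
\]
In the first three subsections, constants depend only on $\af$ and $\theta$.

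\subsection{Reduction to ordinary differential equations}

Let $J=\operatorname{diag}(I_n,-I_n)$, $\tau=|x|^2$ and $\zeta=Jx\cdot x/\tau\in[-1,1]$. The fields $X_0=D\log\tau$ and $X_1=D\zeta$ are orthogonal, and
\begin{gather*}
|X_0|^2=\frac4\tau,\qquad|X_1|^2=\frac{4(1-\zeta^2)}\tau,\qquad\div X_0=\frac{4(n-1)}\tau,\qquad\div X_1=-\frac{4n\zeta}\tau,\\
JX_0=\zeta X_0+X_1,\qquad JX_1=(1-\zeta^2)X_0-\zeta X_1 .
\end{gather*}
We look for a solution of
\begin{equation}\label{cone}
-\Delta u+\mathcal H(Du)=g(m),\qquad\div\big(Dm+mD\mathcal H(Du)\big)=0\qquad\text{in }\Rr^d\setminus\{0\}
\end{equation}
of the form
\begin{equation}\label{ansatz}
u=\varsigma\big(\log\tau+U(\zeta)\big),\quad m=\Big(\frac\tau{4n}\Big)^\beta\mu(\zeta),\quad\mathcal H(p)=\frac{|p|^2}2\,h\Big(\frac{Jp\cdot p}{|p|^2}\Big).
\end{equation}
The function $h$ is one of the unknowns. Put $W=U'$ and $P=1+(1-\zeta^2)W^2$. At $p=Du$, the argument of $h$ is
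\[
\rho=\big(\zeta+2(1-\zeta^2)W-\zeta(1-\zeta^2)W^2\big)/P .
\]
Moreover, $D\mathcal H(Du)=\varsigma(b_0X_0+b_1X_1)$, where
\[
b_0=h(\rho)-(1-\zeta^2)Wq\,h'(\rho),\qquad b_1=Wh(\rho)+q\,h'(\rho),\qquad q=1-(\zeta+\rho)W .
\]
Let $\Dd=\ep(1-\zeta^2)\partial_\zeta-\zeta$ and $z=(W,j,\mu,h)$, where $j$ is an auxiliary flux. Then \eqref{cone} becomes
\begin{equation}\label{ode}
\Ff_\ep(z):=\begin{pmatrix}
\Dd W+1-\ep-\mu^{-\varsigma\af}-\frac12\varsigma\ep Ph(\rho)\\[2pt]
\Dd j+(1+\ep(\beta-1))\,\mu\,(\beta+\varsigma b_0)\\[2pt]
\mu'+\varsigma\mu b_1-j
\end{pmatrix}=0 .
\end{equation}

\subsection{An approximate solution}

Take $\ep=0$ and $h(\rho)=1+\theta\rho$. Then $b_0-\zeta b_1=1-\zeta W+\theta W$. For a function $\xi(\zeta)$, set
\[
G=1+\zeta\xi,\qquad W=\xi/G,\qquad\mu=G^\beta,\qquad j=\mu'+\varsigma\mu b_1 .
\]
The first and third equations in \eqref{ode} hold identically. The second reduces to
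\[
\zeta^2\xi'=\af\theta(\xi+k),\qquad k:=\frac{1+\af}{\af\theta}>1 .
\]
We choose the smooth solution
\[
\xi=-k\quad\text{for }\zeta\le0,\qquad\xi=-k+ke^{\af\theta(k-1/\zeta)}\quad\text{for }\zeta>0 .
\]
Then $G\ge1-k\zeta>0$ for $\zeta<1/k$, and $G\ge1$ for $\zeta\ge1/k$. This gives a smooth solution $z_0$ of $\Ff_0(z_0)=0$ on $[-1,1]$.

For $\zeta\le0$, the gradient $Du$ is parallel to $x-kJx$, so
\[
\rho=\frac{(1+k^2)\zeta-2k}{1+k^2-2k\zeta}.
\]
At $\zeta=0$, we therefore have
\begin{equation}\label{nondeg}
W=-k,\qquad q=\frac{1-k^2}{1+k^2}\ne0,\qquad\rho'=q^2>0 .
\end{equation}

Consider the linearization $\Ll$ of $\Ff_\ep$ at a smooth point $z=z_0+O(\ep)$, with $\ep\ge0$ small. Fix a small $s>0$, so that $\rho'\ge c$ on $I=[-4s,4s]$. Denote variations by dots, and put $\eta=\dot h\circ\rho$. We write $[\,\cdots]$ for a linear combination of the listed functions, with coefficients that are smooth and bounded in $C^1$ uniformly in $\ep$. On $I$, the system $\Ll\dot z=e$ reads
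\begin{equation}\label{lin}
\begin{aligned}
\Dd\dot W+a_0\dot\mu+\ep[\dot W,\eta]&=e_1,\\
\Dd\dot j+B_0\eta'+[\dot W,\dot\mu,\eta]&=e_2,\\
\dot\mu'-\dot j+B_1\eta'+[\dot W,\dot\mu,\eta]&=e_3 .
\end{aligned}
\end{equation}
Here $a_0=\varsigma\af\mu^{-\varsigma\af-1}$, $B_1=\varsigma\mu q/\rho'$ and $B_0/B_1=-(1-\zeta^2)W+O(\ep)$. By \eqref{nondeg}, for $s$ and $\ep$ small,
\begin{equation}\label{signs}
|a_0|\ge c,\qquad|B_1|\ge c,\qquad B_0/B_1-\zeta\ge1\qquad\text{on }I .
\end{equation}
When $\dot h=0$, the form \eqref{lin}, with $\eta=0$, is valid on all of $[-1,1]$.

Every smooth $\eta$ supported in the interior of $I$ comes from a smooth $\dot h$, namely $\eta\circ(\rho|_I)^{-1}$ extended by zero. Since $\rho$ is not globally injective, this $\dot h$ also contributes to $\Ll\dot z$ outside $I$. We include those contributions in the residuals below.

\begin{Lemma}\label{formal}
There are smooth $z_1,\dots,z_{14}$ such that $z_*=\sum_{i=0}^{14}\ep^iz_i$ satisfies $\|\Ff_\ep(z_*)\|_\infty\le C_0\ep^{15}$ for small $\ep$.
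\end{Lemma}

\begin{proof}
Expanding in powers of $\ep$, it suffices to solve $\Ll\dot z=e$ smoothly at $\ep=0$, $z=z_0$, for every smooth $e$.

On $I$, take $\dot W=0$ and $\dot\mu=e_1/a_0$, and eliminate $\dot j$ with the third equation. The second becomes a linear first-order equation for $\eta$, with leading coefficient $B_0-\zeta B_1\ne0$. Solve it, and multiply $(\dot j,\dot\mu,\eta)$ by a cutoff supported inside $I$ and equal to $1$ near $0$. The residual is smooth and vanishes near $0$.

We remove the residual with $\dot h=0$. For $\zeta\ne0$, the first two equations give $\dot W$ and $\dot j$ algebraically in terms of $\dot\mu$. The third is then a regular linear equation for $\dot\mu$ on $0<|\zeta|\le1$. We take the solution that vanishes near $0$.
\end{proof}

\subsection{An exact solution}

From now on, $\Ll$ is the linearization at $z_*$. We use the norm
\[
\|\dot z\|=\|(\dot W,\dot j,\dot\mu)\|_\infty+\|\dot h\|_{C^3}.
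\]
We call $\dot z$ \emph{admissible} if $\dot h$ is smooth, $\dot\mu\in C^1[-1,1]$, and $\dot W,\dot j,\Dd\dot W,\Dd\dot j$ are continuous on $[-1,1]$.

\begin{Lemma}\label{inverse}
For large $n$, there is a linear map $\mathcal R$ from $C([-1,1];\Rr^3)$ to admissible variations such that
\[
\|\mathcal Re\|\le Cn^7\|e\|_\infty,\qquad\|\Ll\mathcal Re-e\|_\infty\le Cn^{-1}\|e\|_\infty .
\]
\end{Lemma}

\begin{proof}
All the operations below are linear in $e$. Suppose that $\|e\|_\infty\le1$.

{\bf Step 1.} We solve \eqref{lin} on $I$. Define $\dot W$ by
\[
\ep(1-\zeta^2)\dot W'+\dot W=e_1,\qquad\dot W(-4s)=0 .
\]
Then $|\dot W|\le1$ and $|\dot W'|\le Cn$. The first equation in \eqref{lin} becomes $\dot\mu=[\dot W]+\ep[\eta]$. After this substitution, the other two are equivalent to
\begin{align*}
(B_1+O(\ep))\,\eta'&=\dot j+[\eta]+O(n),\\
\ep(1-\zeta^2)\dot j'+\big(B_0/B_1-\zeta+O(\ep)\big)\dot j&=[\eta]+O(n),
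\end{align*}
where the terms $O(n)$ are known continuous functions. Solve this system with $\eta=\dot j=0$ at $-4s$. By \eqref{signs},
\[
|\dot j(\zeta)|\le Cn+C\max_{[-4s,\zeta]}|\eta| .
\]
Gronwall's inequality then gives $|\eta|+|\eta'|+|\dot j|+|\dot\mu|\le Cn$ on $I$.

{\bf Step 2.} We smooth and localize. Extend $\eta$ by constants, and let $\tilde\eta$ be its mollification at scale $n^{-3}$. Then
\[
|\eta-\tilde\eta|\le Cn^{-2},\qquad\|\tilde\eta\|_{C^1}\le Cn,\qquad\|\tilde\eta\|_{C^3}\le Cn^7 .
\]
Replace $(\dot j,\dot\mu,\eta)$ by
\[
\Big(\dot j+\frac{nB_0}{1-\zeta^2}(\eta-\tilde\eta),\ \ \dot\mu+B_1(\eta-\tilde\eta),\ \ \tilde\eta\Big).
\]
The derivatives of $\eta-\tilde\eta$ cancel in \eqref{lin}, so the error created is $O(1/n)$.

Multiply all four components by a fixed cutoff, supported inside $I$ and equal to $1$ near $[-3s,3s]$, and pass from $\eta$ to $\dot h$. Since $\|\dot h\|_{C^1}\le Cn$, the residual $e-\Ll\dot z$ is $O(n)$ on $[-1,1]$. It is $O(1/n)$ on $[-3s,3s]$. Using another cutoff, we write it as $e^\sharp+O(1/n)$, where $|e^\sharp|\le Cn$ and $e^\sharp=0$ on $[-2s,2s]$.

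{\bf Step 3.} We remove $e^\sharp$ with $\dot h=0$. We treat $[s,1]$; the interval $[-1,-s]$ is handled by reflection. A right inverse of $\Dd$ on $C[s,1]$ is
\[
\Dd^{-1}v(\zeta)=-\frac n{(1-\zeta^2)^{n/2}}\int_\zeta^1(1-t^2)^{\frac n2-1}v(t)\,dt=-\frac n2\int_0^1y^{\frac n2-1}\,\frac{v(t)}t\,dy,
\]
where $y=(1-t^2)/(1-\zeta^2)$. For a constant $\Lambda\le\sqrt n$, define
\[
\omega(\zeta)=\begin{cases}e^{\sqrt n(\zeta-2s)},&\zeta\le2s,\\ e^{\Lambda(\zeta-2s)},&\zeta\ge2s,\end{cases}
\qquad\|v\|_\omega=\max_{[s,1]}\frac{|v|}\omega .
\]
For $t\ge\zeta\ge s$, we have $y\le e^{-2s(t-\zeta)}$. Hence $\omega(t)/\omega(\zeta)\le e^{\sqrt n(t-\zeta)}\le y^{-n/4}$ for large $n$. Also, $\omega'\ge\Lambda\omega$. It follows that
\[
\|\Dd^{-1}v\|_\omega\le\frac2s\|v\|_\omega,\qquad\Big\|\int_s^\zeta v\Big\|_\omega\le\frac1\Lambda\|v\|_\omega .
\]

Consider \eqref{lin} with $\eta=0$ and right-hand side $e^\sharp$. For large $n$, applying $\Dd^{-1}$ to the first two equations determines $\dot W$ and then $\dot j$ as linear functions of $(\dot\mu,e^\sharp)$. They satisfy
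\[
\|\dot W\|_\omega+\|\dot j\|_\omega\le C\big(\|\dot\mu\|_\omega+\|e^\sharp\|_\omega\big),
\]
with $C$ independent of $\Lambda$. Fix $\Lambda$ large. The third equation, integrated with $\dot\mu(s)=0$, is then solved by contraction. Since $\|e^\sharp\|_\omega\le Cn$, we obtain $|\dot W|+|\dot j|+|\dot\mu|\le Cn\omega$.

Multiply this solution by a cutoff that vanishes near $s$ and equals $1$ on $[3s/2,1]$. The error created is $O(ne^{-s\sqrt n/2})$. We define $\mathcal Re$ as the sum of the variations from Steps 2 and 3.
\end{proof}

\begin{Proposition}\label{exact}
For large $n$, there is a smooth $h$, with $\|h-(1+\theta\rho)\|_{C^3[-1,1]}\le C/n$, for which \eqref{cone} has a smooth solution of the form \eqref{ansatz} with $\mu\ge c$.
\end{Proposition}

\begin{proof}
The derivatives of $W$, $j$ and $\mu$ enter \eqref{ode} linearly. Therefore, on a small ball $\|\dot z\|\le t$, the remainder $\Ff_\ep(z_*+\dot z)-\Ff_\ep(z_*)-\Ll\dot z$ is $Ct$-Lipschitz with values in $C^0$. By Lemmas \ref{formal} and \ref{inverse}, the map
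\[
e\mapsto e-\Ff_\ep(z_*+\mathcal Re)
\]
has Lipschitz constant $O(1/n)$ on the ball $\|e\|_\infty\le2C_0n^{-15}$, and it maps that ball into itself. Its fixed point gives an admissible solution $z$ of \eqref{ode}, with $\|z-z_*\|\le Cn^{-8}$.

The corresponding $u$ and $m$ are $C^1$ away from the origin. They solve \eqref{cone} outside the set $\{\zeta=\pm1\}$, which has codimension $n\ge2$. Since the fluxes are locally bounded, they solve \eqref{cone} weakly in $\Rr^d\setminus\{0\}$. Finally, $|Du|\ge2/|x|$, and $\mathcal H$ is smooth away from $p=0$. Elliptic regularity shows that $u$ and $m$ are smooth in $\Rr^d\setminus\{0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{Tc}}

Let $\mathcal Q(p)=\frac12(I+\theta J)p\cdot p$. Let $\phi$ be a fixed smooth function that vanishes near $0$ and equals $1$ on $[1,\infty)$. Set
\[
H_0=\mathcal Q+\phi(|p|)(\mathcal H-\mathcal Q).
\]
By Proposition \ref{exact}, $D^2H_0=I+\theta J+O(1/n)$ in the operator norm. Fix any $n$ so large that the required bounds on $D^2H_0$ hold and $d>2+2/\af$.

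Restrict $(u,m)$ to a small punctured ball, where $|Du|\ge1$ and $m$ has small mass. Extend the pair smoothly to $\Tt^d\setminus\{0\}$, with $m>0$ and $\int m=1$. Near the origin, the flux $\Phi=Dm+mDH_0(Du)$ is divergence-free and is $O(|x|^{-1-2/\af})$. So $\div\Phi$ has zero integral and compact support in the connected open set $\Tt^d\setminus\{0\}$. Hence there is a field $X\in C_c^\infty(\Tt^d\setminus\{0\})$ with $\div X=-\div\Phi$. Define
\[
B=X/m,\qquad V=\Hb+g(m)+\Delta u-H_0(Du)-B\cdot Du .
\]
Near the origin, $B=0$ and $V=\Hb$, so both are smooth on $\Tt^d$. We take the constant $\Hb$ so large that $H=H_0+B\cdot p+V\ge1$. By construction, $(u,\Hb,m)$ solves the stationary system with coupling $g$ in $\Tt^d\setminus\{0\}$.

Suppose that $(u_1,\Hb_1,m_1)$ is a smooth solution on $\Tt^d$. Consider the vector field
\begin{multline*}
\Xi=(m-m_1)D(u-u_1)\\
-(u-u_1)\big(D(m-m_1)+mD_pH(x,Du)-m_1D_pH(x,Du_1)\big).
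\end{multline*}
The equations and the convexity of $H$ give the Lasry-Lions inequality
\[
(m-m_1)\big(g(m)-g(m_1)+\Hb-\Hb_1\big)\le-\div\Xi\qquad\text{in }\Tt^d\setminus\{0\}.
\]
Integrate it over $\Tt^d\setminus B_r$. The boundary term is $O(r^{d-2-2/\af}|\log r|)$, which tends to $0$ with $r$. Since $\int m=\int m_1$, we obtain
\[
\int(m-m_1)\big(g(m)-g(m_1)\big)\le0 .
\]
As $g$ is strictly increasing, $m_1=m$ away from the origin. But $m$ is comparable to $|x|^{2\varsigma/\af}$ near $0$, whereas $m_1$ is continuous and positive. This contradiction proves the theorem for even $d$.

For $d=2n+1$, add $p_d^2/2$ to the Hamiltonian. By uniqueness, a smooth solution would be independent of $x_d$, and it would solve the problem in dimension $2n$. \qed

\end{document}
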